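# Norm inflation for the cubic heat equation by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevyrev, Oh and Wang proved that $\partial_tu-\Delta u+u^3=0$ exhibits norm inflation with infinite loss of regularity in $\mathcal C^s$ for every $s\le-\frac23$. We give a half-page proof of the full theorem, including the endpoint. A rescaling sends the coupling constant to zero while leaving unchanged the spatial mean produced by the nonlinearity. The only nonlinear fact needed is that a weakly nonlinear solution is uniformly close to the linear one. The method also treats all real powers $p>1$, and Schwartz data on $\mathbb R^d$.

## 1. Introduction

Let $\mathcal M=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d\ge1$, and consider
$$\partial_tu-\Delta u+u^3=0. \tag{1}$$
A *solution* on $[0,T]$ is a bounded continuous real function on $[0,T]\times\mathcal M$ satisfying Duhamel's formula
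$$u(t)=e^{t\Delta}u(0)-\int_0^te^{(t-t')\Delta}u(t')^3\,dt'.$$
By Gronwall's inequality, such a solution is determined by its initial value. For smooth periodic data it is therefore the usual classical solution.

Let $P_j$, $j\ge0$, be the usual inhomogeneous Littlewood–Paley projectors. Their symbols are smooth and take values in $[0,1]$. The symbol of $P_0$ has compact support and equals $1$ at the origin. For $j\ge1$, the symbol of $P_j$ is supported where $|\xi|\sim2^j$. Set
$$\|f\|_{B^s_{r,q}}=\big\|\big(2^{js}\|P_jf\|_{L^r}\big)_{j\ge0}\big\|_{\ell^q},\qquad \mathcal C^s=B^s_{\infty,\infty}.$$

**Theorem 1** (Chevyrev–Oh–Wang [COW, Theorem 1.1]). *Let $s\le-\frac23$ and $\varepsilon>0$. There exist $t_\varepsilon\in(0,\varepsilon)$ and a solution $u$ of (1) on $[0,t_\varepsilon]$, with smooth initial data, such that*
$$\|u(0)\|_{\mathcal C^s}<\varepsilon\qquad\text{and}\qquad\|P_0u(t_\varepsilon)\|_{L^\infty}>\varepsilon^{-1}.$$

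In particular, $\|u(t_\varepsilon)\|_{\mathcal C^\sigma}>\varepsilon^{-1}$ for every $\sigma\in\mathbb R$. The range of $s$ is sharp, since (1) is locally well-posed in $\mathcal C^s$ for $s>-\frac23$.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [COW]. It follows the method of Iwabuchi–Ogawa, Kishimoto and Oh [IO, K, O]. The solution is expanded in a power series indexed by ternary trees. The trees are counted, and the series is shown to converge in a Hölder algebra. Its cubic term is computed, and the sum of the higher terms is shown to be smaller. At the endpoint, the data consist of $K\sim\log\log N$ pairs of modes at the scales $2^{2^k}N$, and the time is $N^{-2+\delta}$.

Two related results do not contain Theorem 1.

- Brandolese and Cortez [BC] proved blow-up for the *focusing* equation $\partial_tu-\Delta u=u^b$ on $\mathbb R^d$, for integers $b>1+2/d$. Their data are Schwartz functions, small in $\dot B^{-2/b}_{db(b-1)/2,\,q}$ with $q>b$. The proof uses the preservation of $\widehat u\ge0$ by the nonlinear flow, which fails for (1).
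- Chevyrev [C] proved norm inflation in $\mathcal C^{-1/2}$ for systems with a nonlinearity $B(u,Du)$. He uses Gaussian data and moment estimates to compare the solution with a Picard iterate.

### What is new

The main contribution is the proof in Section 2. It rests on the substitution
$$u(t,x)=N^{2/3}w(N^2t,Nx),$$
which is not the scaling symmetry of (1). It has two properties:

- The equation becomes $\partial_\tau w-\Delta w+N^{-2/3}w^3=0$, where $\tau=N^2t$. Thus $w$ tends to a solution of the linear heat equation as $N\to\infty$.
- We have $u^3\,dt=w^3\,d\tau$. Thus the change in the mean of $u$ is exactly minus the time integral of the mean of $w^3$, with no power of $N$ in front.

Uniform convergence of $w$, at any rate, is therefore enough to find the limiting mean of $u$. There is no series, no tree counting and no higher-order term to compare with the main term. The parameters are chosen one after another and never have to be balanced. The only existence theorem used is the contraction principle.

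Section 3 is not needed for Theorem 1. It shows that the same rescaling handles non-polynomial nonlinearities, where no power series is available, and decaying data on $\mathbb R^d$.

### Ideas taken from elsewhere

The mechanism of inflation is that of [COW]: the resonance $n+n=2n$ feeds the zero mode, and the contributions of many scales add up. Such accumulation goes back to Bourgain and Pavlović [BP]. A Weierstrass-type sum over consecutive dyadic frequencies, with terms discarded by positivity, appears in [BC]. Here positivity is used only for the linear flow.

Rescaling an ill-posedness problem into an asymptotic one is familiar for Schrödinger equations. See Christ–Colliander–Tao [CCT] and, for the creation of the zero mode in a weakly nonlinear regime, Carles–Dumas–Sparber [CDS] and Carles–Kappeler [CK]. Deducing ill-posedness from one Picard iterate by a limiting argument is in the spirit of Bejenaru–Tao [BT].

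## 2. Proof of Theorem 1

Write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(y)\,dy$. We use two immediate consequences of the definition of $P_j$. Both hold on $\mathbb R^d$ and on $\mathbb T^d$.

**(a)** For $s\le-\frac23$, every finite sum satisfies
$$\Big\|\sum_{k\ge0}c_k2^{2k/3}\cos(2^kx_1)\Big\|_{\mathcal C^s}\le C_*\max_k|c_k|,$$
where $C_*$ depends only on the projectors. Indeed, $P_j\cos(2^kx_1)$ is bounded by $1$, and it vanishes unless $|j-k|\lesssim1$.

**(b)** For all large integers $N$ and all $g\in C(\mathbb T)$, we have $P_0[g(Nx_1)]=\langle g\rangle$. Indeed, every nonzero frequency of $g(Nx_1)$ has size at least $N$.

Fix $0<\delta<\varepsilon/C_*$, and then an integer $K$ with $K\delta^3/8>\varepsilon^{-1}$.

**Step 1: a linear solution.** The function
$$v(\tau,y)=\delta\sum_{k=0}^K2^{2k/3}e^{-4^k\tau}\cos(2^ky)$$
solves $\partial_\tau v=\partial_y^2v$ and has mean zero. Expand $v^3$. Each product of three cosines has nonnegative mean, so we get a lower bound by keeping only the products $\cos^2(2^ky)\cos(2^{k+1}y)$. Each of these occurs three times and has mean $\frac14$. Hence
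$$\int_0^1\langle v^3\rangle\,d\tau\ \ge\ \frac34\,2^{2/3}\delta^3\sum_{k=0}^{K-1}\int_0^14^ke^{-6\cdot4^k\tau}\,d\tau\ \ge\ \frac{K\delta^3}8\ >\ \varepsilon^{-1}, \tag{2}$$
where we used $2^{2/3}(1-e^{-6})>1$.

**Step 2: weak coupling.** Let $R=1+\sup_{[0,1]\times\mathbb T}|v|$ and $0<\lambda\le1/(4R^3)$. Consider
$$w(\tau)=v(\tau)-\lambda\int_0^\tau e^{(\tau-\tau')\partial_y^2}\,w(\tau')^3\,d\tau'. \tag{3}$$
The heat semigroup does not increase the supremum norm. So the right side maps the closed ball of radius $R$ in $C([0,1]\times\mathbb T)$ into itself, with Lipschitz constant at most $3\lambda R^2<1$. Its fixed point $w_\lambda$ satisfies $|w_\lambda-v|\le\lambda R^3$. Thus $w_\lambda\to v$ uniformly as $\lambda\to0$.

**Step 3: rescaling.** Let $N=2^n$ be large, put $\lambda=N^{-2/3}$, and define
$$u(t,x)=\lambda^{-1}w_\lambda(N^2t,Nx_1),\qquad0\le t\le N^{-2}.$$
Divide (3) by $\lambda$ and substitute $\tau'=N^2t'$. Since $u^3=N^2w_\lambda^3$, the result is Duhamel's formula for (1). So $u$ is a solution on $\mathcal M$. Its initial value is
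$$u(0,x)=\delta\sum_{k=n}^{n+K}2^{2k/3}\cos(2^kx_1),$$
and (a) gives $\|u(0)\|_{\mathcal C^s}\le C_*\delta<\varepsilon$ for every $n$.

The heat semigroup preserves means. By (b) and the mean of (3),
$$P_0u(N^{-2})=\lambda^{-1}\langle w_\lambda(1)\rangle=-\int_0^1\langle w_\lambda^3\rangle\,d\tau\ \xrightarrow[N\to\infty]{}\ -\int_0^1\langle v^3\rangle\,d\tau.$$
By (2), the limit is less than $-\varepsilon^{-1}$. The theorem follows with $t_\varepsilon=N^{-2}$ and $N$ sufficiently large. $\qquad\blacksquare$

## 3. Real powers and decaying data

Let $p>1$ be real. Let $F:\mathbb R\to\mathbb R$ be not identically zero and satisfy $F(cz)=c^pF(z)$ for all $c\ge0$. Examples are $\pm|z|^{p-1}z$ and $\pm|z|^p$. Such an $F$ is $C^1$, with $|F'(z)|\le C|z|^{p-1}$. Consider
$$\partial_tu-\Delta u+F(u)=0, \tag{4}$$
with solutions defined by Duhamel's formula as before.

**Theorem 2.** *Let $1\le r\le\infty$, $p<q\le\infty$ and $\varepsilon>0$, and let $\phi$ be a bounded continuous real function on $\mathcal M$. There exist a function $\psi$, a time $t_\varepsilon\in(0,\varepsilon)$ and a solution $u$ of (4) on $[0,t_\varepsilon]$ such that*
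$$u(0)=\phi+\psi,\qquad\|\psi\|_{B^{-2/p}_{r,q}}<\varepsilon,\qquad\|P_0u(t_\varepsilon)\|_{L^\infty}>\varepsilon^{-1}.$$
*The function $\psi$ is Schwartz if $\mathcal M=\mathbb R^d$, and is a trigonometric polynomial if $\mathcal M=\mathbb T^d$.*

By embedding, the same holds in $B^s_{r,q}$ for all $s<-2/p$ and all $1\le q\le\infty$.

For comparison, [COW, Remarks 1.3 and 1.5] indicate that their argument adapts to integer powers, to base points in $\mathcal C^s$, and to $B^{-2/3}_{r,q}(\mathbb T^d)$ with $q>3$. They state the corresponding result in $B^{-2/3}_{r,q}(\mathbb R^d)$ as an expectation, which Theorem 2 confirms. They also note that (1) is well-posed in $B^{-2/3}_{\infty,3}(\mathbb T^d)$, so the condition $q>p$ cannot be dropped in general.

The following lemma replaces the computation (2). Let $\mathcal T$ be the space of real trigonometric polynomials on $\mathbb T$ with mean zero. For $f\in\mathcal T$ and $N\in\mathbb N$, put
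$$S_Nf(y)=N^{2/p}f(Ny),\qquad Q(f)=\int_0^\infty\big\langle F(e^{\tau\partial_y^2}f)\big\rangle\,d\tau.$$
The integral converges because $e^{\tau\partial_y^2}f$ decays exponentially. A change of variables gives $Q(cS_Nf)=c^pQ(f)$ for $c\ge0$.

**Lemma 3.** *There is $g\in\mathcal T$ such that, for every $K\ge1$, there are integers $0\le n_1<\dots<n_K$ with*
$$\Big|Q\Big(\sum_{k=1}^KS_{2^{n_k}}g\Big)\Big|>K.$$

*Proof.* We first show that $Q\not\equiv0$. Suppose otherwise. Differentiating $Q(e^{t\partial_y^2}f)=0$ at $t=0$ gives $\langle F(f)\rangle=0$ for all $f\in\mathcal T$. By Fejér approximation and bounded convergence, the same holds for step functions of mean zero. Take $f=1-\theta$ on an arc of relative length $\theta\in(0,1)$, and $f=-\theta$ elsewhere. Dividing by $\theta(1-\theta)$, we obtain
$$(1-\theta)^{p-1}F(1)+\theta^{p-1}F(-1)=0.$$
Letting $\theta\to0$ and $\theta\to1$ gives $F(1)=F(-1)=0$, a contradiction. By homogeneity, we can therefore fix $g\in\mathcal T$ with $|Q(g)|=2$.

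Next we claim that, for every $f\in\mathcal T$,
$$Q(f+S_Ng)\to Q(f)+Q(g)\qquad\text{as }N\to\infty. \tag{5}$$
The mean value theorem, applied around whichever of $a,b$ has the larger modulus, gives
$$|F(a+b)-F(a)-F(b)|\le C\big(|a|^{p-1}|b|+|a||b|^{p-1}\big).$$
Take $a=e^{\tau\partial_y^2}f$, which is bounded, and $b=e^{\tau\partial_y^2}S_Ng$, which satisfies $|b|\le CN^{2/p}e^{-N^2\tau}$. For $m\in\{1,p-1\}$,
$$\int_0^\infty\|b\|_{L^\infty}^m\,d\tau\le CN^{2m/p-2}\to0.$$
Since $Q(S_Ng)=Q(g)$, this proves (5).

Using (5), choose $n_1<\dots<n_K$ successively so that $Q(\sum_kS_{2^{n_k}}g)$ differs from $KQ(g)$ by less than $1$. Its modulus then exceeds $2K-1\ge K$. $\qquad\blacksquare$

*Proof of Theorem 2.* We regard functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$. Lebesgue and Besov norms are still taken on $\mathcal M$.

**The data.** On $\mathbb T^d$, let $\chi=1$. On $\mathbb R^d$, let $\chi\ge0$ be a nonzero Schwartz function with compactly supported Fourier transform. In both cases $\int_{\mathcal M}\chi^p>0$, so $P_0(\chi^p)\not\equiv0$. After translating $\chi$, we may assume that
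$$\kappa:=P_0(\chi^p)(0)\ne0.$$
Fix $\beta$ with $1/q<\beta<1/p$. With $g$ and $n_k$ from Lemma 3, and with $N=2^n$, put
$$f=K^{-\beta}\sum_{k=1}^KS_{2^{n_k}}g,\qquad\psi_N(x)=\chi(x)\,S_Nf(x_1).$$

For large $n$, the function $\chi(x)S_{2^{n+n_k}}g(x_1)$ has frequencies $|\xi|\sim2^{n+n_k}$ and $L^r$ norm at most $C2^{2(n+n_k)/p}$. The constants depend only on $\chi$, $g$ and $r$. The $n_k$ are distinct, and the $P_j$ are uniformly bounded on $L^r$. So $2^{-2j/p}\|P_j\psi_N\|_{L^r}$ is $O(K^{-\beta})$ for all $j$, and it is nonzero for only $O(K)$ values of $j$. For large $n$ we therefore have
$$P_0\psi_N=0,\qquad\|\psi_N\|_{B^{-2/p}_{r,q}}\le CK^{1/q-\beta},\qquad|Q(f)|>K^{1-p\beta},$$
with $C$ independent of $K$ and $n$.

Let $v(\tau)=e^{\tau\partial_y^2}f$. Fix $K$, and then $T<\infty$, so large that $CK^{1/q-\beta}<\varepsilon$ and
$$\Big|\kappa\int_0^T\langle F(v)\rangle\,d\tau\Big|>\varepsilon^{-1}+|P_0\phi(0)|. \tag{6}$$

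**Weak coupling.** Put $\lambda=N^{-2/p}$. The function $u(t,x)=\lambda^{-1}w(N^2t,Nx)$ solves (4) with initial value $\phi+\psi_N$ exactly when
$$\partial_\tau w-\Delta w+\lambda F(w)=0,\qquad w(0,y)=\lambda\phi(y/N)+\chi(y/N)f(y_1).$$
These data are bounded uniformly in $N$, and $F$ is locally Lipschitz. For large $N$, the contraction argument of Step 2 applies in the space of bounded continuous functions on $[0,T]\times\mathbb R^d$. It preserves periodicity, and it gives a solution with $w=e^{\tau\Delta}w(0)+O(\lambda)$ uniformly.

The heat kernel has first absolute moment $C\sqrt\tau$, so
$$\big|e^{\tau\Delta}[\chi(\cdot/N)f](y)-\chi(y/N)v(\tau,y_1)\big|\le CN^{-1}\sqrt T\,\|\nabla\chi\|_{L^\infty}\|f\|_{L^\infty}.$$
It follows that, as $N\to\infty$,
$$F(w(\tau,Nx))=\chi(x)^pF(v(\tau,Nx_1))+o(1)\quad\text{uniformly on }[0,T]\times\mathbb R^d. \tag{7}$$

**The limit.** Let $h_t\in L^1(\mathbb R^d)$ be the kernel for which $(P_0e^{t\Delta}G)(0)=\int h_tG\,dx$ for bounded $G$. Then $h_t\to h_0$ in $L^1$ as $t\to0$. At time $t_N=TN^{-2}$, Duhamel's formula and the identity $F(u)\,dt=F(w)\,d\tau$ give
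$$(P_0u(t_N))(0)=\int h_{t_N}\phi\,dx-\int_0^T\!\!\int h_{(T-\tau)/N^2}(x)\,F(w(\tau,Nx))\,dx\,d\tau.$$
For $G\in C(\mathbb T)$, the functions $G(Nx_1)$ converge weak-$*$ to $\langle G\rangle$ in $L^\infty(\mathbb R^d)$. This follows from the Riemann–Lebesgue lemma and uniform approximation by trigonometric polynomials. By (7) and dominated convergence in $\tau$,
$$(P_0u(t_N))(0)\longrightarrow P_0\phi(0)-\kappa\int_0^T\langle F(v)\rangle\,d\tau.$$
By (6), the limit has modulus greater than $\varepsilon^{-1}$. Since $P_0u(t_N)$ is continuous, the theorem follows with $\psi=\psi_N$ and $t_\varepsilon=t_N$ for $N$ sufficiently large. $\qquad\blacksquare$

## References

These works are cited for credit and context. No result from them is used in the proofs.

- **[BC]** L. Brandolese, F. Cortez, *Blowup for the nonlinear heat equation with small initial data in scale-invariant Besov norms*, J. Funct. Anal. 276 (2019), 2589–2604.
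- **[BP]** J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008), 2233–2247.
- **[BT]** I. Bejenaru, T. Tao, *Sharp well-posedness and ill-posedness results for a quadratic non-linear Schrödinger equation*, J. Funct. Anal. 233 (2006), 228–259.
- **[C]** I. Chevyrev, *Norm inflation for a non-linear heat equation with Gaussian initial conditions*, arXiv:2205.14350.
- **[CCT]** M. Christ, J. Colliander, T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.
- **[CDS]** R. Carles, E. Dumas, C. Sparber, *Geometric optics and instability for NLS and Davey–Stewartson models*, arXiv:1006.4701.
- **[CK]** R. Carles, T. Kappeler, *Norm-inflation for periodic NLS equations in negative Sobolev spaces*, arXiv:1507.04218.
- **[COW]** I. Chevyrev, T. Oh, Y. Wang, *Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity*, arXiv:2205.14488.
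- **[IO]** T. Iwabuchi, T. Ogawa, *Ill-posedness for the nonlinear Schrödinger equation with quadratic non-linearity in low dimensions*, Trans. Amer. Math. Soc. 367 (2015), 2613–2630.
- **[K]** N. Kishimoto, *A remark on norm inflation for nonlinear Schrödinger equations*, arXiv:1806.10066.
- **[O]** T. Oh, *A remark on norm inflation with general initial data for the cubic nonlinear Schrödinger equations in negative Sobolev spaces*, Funkcial. Ekvac. 60 (2017), 259–277.
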